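\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}{\par\noindent{\bf Proof}\\}{\hfill$\square$\par\medskip}

\title{Logarithmic Stability for the Magnetic Schr\"odinger Equation From Full and Partial Boundary Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We give one short proof of Tzou's full and partial data stability estimates for the magnetic field and the electric potential of the magnetic Schr\"odinger equation in dimension $n\ge3$. The proof yields a $\log$-type estimate, rather than a $\log\log$-type one, when the Neumann data are measured on slightly more than half of the boundary. We write down a mixed Green kernel for the two equations in terms of Green operators with exponential bounds, and read off an approximate gauge transformation from its singularity on the diagonal. The tools are a Carleman estimate with linear weight, standard elliptic estimates and the three ball inequality.

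\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge 3$, be a bounded open set with smooth boundary and outer unit normal $\nu$. We study the operator
\[H_{W,q}=(D+W)^2+q,\qquad D=-i\nabla,\]
with real valued potentials $W\in W^{1,\infty}(\Omega;\R^n)$ and $q\in L^\infty(\Omega)$. (That $q$ is real is implicit in \cite{Tz}, whose basic integral identity uses the symmetry of the operator.) We assume that $0$ is not a Dirichlet eigenvalue. The Dirichlet to Neumann (DN) map is then defined by
\[\Lambda_{W,q}f=(\partial_\nu+iW\cdot\nu)u|_{\partial\Omega},\qquad H_{W,q}u=0,\quad u|_{\partial\Omega}=f.\]
The problem is to estimate the potentials in terms of this map, or of its restriction to a part of the boundary.

For $W=0$, uniqueness from full data is due to Sylvester and Uhlmann \cite{SU} and $\log$-type stability to Alessandrini \cite{Al}. Uniqueness from partial data was proved in \cite{BU,KSU}. Heck and Wang \cite{HW} obtained a $\log\log$-type estimate in the setting of \cite{BU}.

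For $W\neq0$, the DN map does not change when we add to $W$ the gradient of a function vanishing on $\partial\Omega$. The quantities to be recovered are therefore $dW$ and $q$; see \cite{Sun,NSU,DKSU} for uniqueness. Tzou \cite{Tz} gave $\log$-type estimates for both from full data and $\log\log$-type estimates from partial data. The full data estimates were extended to rougher coefficients in \cite{CP}, and other partial data problems are treated in \cite{PM,PRT,Ball}. These works use complex geometric optics (CGO) solutions whose amplitudes solve transport equations. They estimate $dW$ first, then fix a gauge, and then repeat the argument for $q$. With partial data each of the two rounds needs an analytic continuation, which costs a logarithm. The partial data estimate for $q$ is only sketched in the arXiv version of \cite{Tz}. As far as we can see that sketch gives three logarithms, which is also the rate obtained for $q$ in \cite{PM,Ball}.

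We prove all the estimates of \cite{Tz} at once. Fix $\epsilon_0>0$ and let
\[\Sigma=\{x\in\partial\Omega\mid e_n\cdot\nu(x)\ge2\epsilon_0\}\]
be the set on which nothing is measured. Given two pairs of potentials, write $\Lambda_l=\Lambda_{W_l,q_l}$ and let $\delta$ be the least number such that
\begin{equation}\label{delta}
|((\Lambda_1-\Lambda_2)f,g)_{\partial\Omega}|\le\delta\,\|f\|_{H^{3/2}(\partial\Omega)}\|g\|_{H^{3/2}(\partial\Omega)}\quad\text{whenever } g=0\text{ on }\Sigma .
\end{equation}
With $I_\Omega$ the indicator function of $\Omega$, put
\[\mathcal E=\|I_\Omega\, d(W_1-W_2)\|_{H^{-1}(\R^n)}+\|I_\Omega(q_1-q_2)\|_{H^{-1}(\R^n)}.\]

\begin{theorem}\label{main}
For every $M>0$ there are $C,\epsilon>0$, depending only on $\Omega$, $\epsilon_0$ and $M$, such that
\[\mathcal E\le C\big(\log(2+\delta^{-1})\big)^{-\epsilon}\]
whenever $\|W_l\|_{W^{1,\infty}(\Omega)}\le M$, $\|q_l\|_{L^\infty(\Omega)}\le M$ $(l=1,2)$ and $W_1=W_2$ on $\partial\Omega$.
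\end{theorem}

No topological assumption is made on $\Omega$. We are not aware of an earlier $\log$-type estimate for these data on general domains, even for $W=0$, unless the potentials are known near the boundary.

Let $\delta_1$ be the norm of $\Lambda_1-\Lambda_2$ from $H^{1/2}(\partial\Omega)$ to $H^{-1/2}(\partial\Omega)$. Let $\delta_2$ be its norm from $H^{3/2}(\partial\Omega)$ to $H^{1/2}(\partial\Omega_-)$, where $\partial\Omega_-=\partial\Omega\setminus\overline{\{e_n\cdot\nu>2\epsilon_0\}}$. The following corollary contains the four stability theorems of \cite{Tz}.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main},
\[\mathcal E\le C\big(\delta_1^{1/2}+|\log\delta_1|^{-\epsilon}\big),\qquad \mathcal E^2\le C\big(\delta_2^{2}+\big|\log|\log\delta_2|\big|^{-2}\big).\]
If $\|W_l\|_{W^{2,\infty}(\Omega)}\le M$, it is enough that the tangential components of $W_1$ and $W_2$ agree on $\partial\Omega$.
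\end{corollary}

The proof uses a mixed Green kernel, that is, a function $K(x,y)$ which solves one equation in $x$ and the transpose of the other in $y$. Such kernels are the main tool in the recent uniqueness theorems for local data of OpenAI \cite{OA1,OA2} and of C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}. The exterior cap and the use of unique continuation in the pair $(x,y)$ appear in those papers, and the comparison of the two cutoff errors near the diagonal appears in \cite{CFKU}. There the kernel is produced by a qualitative continuation across moving hypersurfaces. What is new here is a formula for it, (\ref{K}), which a telescoping sum estimates directly. See also \cite{FK} for a different use of linear weights in the local problem. We need no CGO amplitudes, pseudodifferential calculus, nonlinear Fourier transform, Hodge decomposition or analytic continuation.

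The paper has three parts. Part I concerns Green operators with exponential bounds and does not involve the DN map. In Part II we construct a mixed kernel of size $|x-y|^{2-n}$ on each of $2n$ half spaces $\theta\cdot(x-y)<0$, and show that these kernels nearly agree on the overlaps. In Part III we glue them. The coefficient of the singularity at $x=y$ is an approximate gauge transformation, and the estimates for $dW$ and $q$ follow together.

\section*{PART I - Green Operators with Exponential Bounds}
\section{Preliminary Estimates}
In this part $H=H_{W,q}$, where $W,q$ are real, defined on $\R^n$, and bounded by $M$ in $W^{1,\infty}$ and $L^\infty$ respectively. The operator $H$ is formally symmetric, and its transpose $H^t=H_{-W,q}$ is of the same type. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm. For $\tau\in\R^n$ we put
\[\|u\|_\tau=\|e^{-\tau\cdot x}u\|,\]
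and we use the same symbol for the corresponding operator norm. Thus $\|A^*\|_\tau=\|A\|_{-\tau}$.

We use two standard interior estimates \cite[Chapters 8, 9]{GT}. If $u\in H^1(X)$ solves $Hu=0$ in a bounded open set $X$, and $\eta$ is real, Lipschitz and zero on $\partial X$, then testing with $\eta^2u$ gives
\begin{equation}\label{cacc}
\|\eta\nabla u\|\le C\|(|\eta|+|\nabla\eta|)u\|.
\end{equation}
If $u\in L^2$ and $Hu\in L^\infty$ on a ball $B(x,\rho)$ with $\rho\le1$, then $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$, with the usual estimates. In particular
\begin{equation}\label{int}
|u(x)|+\rho|\nabla u(x)|+\rho^{2-\frac n2}\|\nabla^2u\|_{L^2(B(x,\rho/2))}\le C\big(\rho^{-\frac n2}\|u\|_{L^2(B(x,\rho))}+\rho^2\|Hu\|_{L^\infty(B(x,\rho))}\big).
\end{equation}
We also use the classical three ball inequality. It follows from the interior propagation of smallness estimate \cite[Chapter 5]{LLR} by interior regularity and dilation.

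\begin{proposition}\label{three}
Let $\mathcal B\subset\R^{2n}$ be a ball of radius at most $1$, and let $F\in H^2_{\rm loc}(4\mathcal B)$ be complex valued, with $|F|\le1$ and $|\Delta F|\le M(|F|+|\nabla F|)$. Then $\sup_{2\mathcal B}|F|\le C(\sup_{\mathcal B}|F|)^\vartheta$, where $C$ and $\vartheta\in(0,1)$ depend only on $n$ and $M$.
\end{proposition}

The Carleman estimate that we need comes from \cite{BU,DKSU}. We include its short proof.

\begin{lemma}\label{carleman}
Let $U$ be a bounded open set with smooth boundary. There are $k_0$ and $C$, depending on $U$ and $M$, such that
\[|\tau|\,\|v\|_{-\tau}\le C\|Hv\|_{-\tau}\]
for all $|\tau|\ge k_0$ and all $v\in H^2(U)\cap H^1_0(U)$ with $\partial_\nu v=0$ where $\tau\cdot\nu>0$.
\end{lemma}
\begin{pf}
Write $\tau=k\theta$ with $|\theta|=1$, and put $s=\theta\cdot x$, $\varphi=ks+\lambda s^2/2$ and $w=e^\varphi v$, where $\lambda\ge1$. For $k\ge k_0(\lambda)$ we have $\varphi'\ge k/2\ge\sqrt\lambda$ on $U$. Now $e^\varphi\Delta v=A_1w+A_2w$ with $A_1=\Delta+\varphi'^2$ and $A_2=-2\varphi'\partial_s-\lambda$. Integration by parts gives
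\[2\re(A_1w,A_2w)=4\lambda\|\partial_sw\|^2+4\lambda\|\varphi'w\|^2-2\int_{\partial U}\varphi'\,(\theta\cdot\nu)|\partial_\nu w|^2\ge4\lambda\|\varphi'w\|^2.\]
Also $\lambda\|\nabla w\|^2=\lambda\|\varphi'w\|^2-\lambda\re(A_1w,w)\le2\lambda\|\varphi'w\|^2+\|A_1w\|^2$. Hence
\[\lambda\big(\|\nabla w\|^2+\|\varphi'w\|^2\big)\le\|e^\varphi\Delta v\|^2\le2\|e^\varphi Hv\|^2+C_M\big(\|\nabla w\|^2+\|\varphi'w\|^2\big).\]
Fix $\lambda=C_M+1$. Since $e^{\lambda s^2/2}$ is bounded above and below on $U$, the lemma follows.
\end{pf}

\section{Properties of Green Operators}
The operators in the next lemma are versions of Faddeev's Green operator \cite{Fa,SU}. The boundary condition is obtained by duality, as in \cite{KSU,NS}.

\begin{lemma}\label{green}
Let $U$ be as in Lemma \ref{carleman} and let $\Gamma\subset\partial U$ be relatively open, possibly empty. Suppose that $|\tau|\ge k_0$ and $\tau\cdot\nu\le0$ on $\Gamma$. Then there is an operator $R$ on $L^2(U)$ such that
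\begin{equation}\label{R}
HRf=f\quad(f\in L^2(U)),\qquad RH\phi=\phi\quad(\phi\in C_c^\infty(U)),\qquad\|R\|_\tau\le C/|\tau|.
\end{equation}
If $\chi\in C^\infty(\overline U)$ is real and vanishes near $\partial U\setminus\Gamma$, then $\chi Rf\in H^2\cap H^1_0$ and $\|\chi Rf\|_{H^2}\le C_\chi(\|Rf\|+\|f\|)$.
\end{lemma}
\begin{pf}
Let $\mathcal D$ be the space of $v\in H^2\cap H_0^1$ with $\partial_\nu v=0$ on $\partial U\setminus\Gamma$. By Lemma \ref{carleman}, the map $Hv\mapsto v$, $v\in\mathcal D$, extends to an operator $G$ on $L^2(U)$ with $\|G\|_{-\tau}\le C/|\tau|$. By the same lemma with $-\tau$, the map $H\phi\mapsto\phi$, $\phi\in C_c^\infty(U)$, extends to an operator $G_0$ on the closure of $HC_c^\infty(U)$ with $\|G_0\|_\tau\le C/|\tau|$. Let $\Pi$ be the projection onto this closure which is orthogonal for $\|\cdot\|_\tau$, and put $R=G_0\Pi+G^*(1-\Pi)$. Then
\[(Rf,Hv)=(\Pi f,v)+((1-\Pi)f,v)=(f,v),\qquad v\in\mathcal D,\]
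and (\ref{R}) follows.

Let $u=Rf$. For any $v\in H^2\cap H^1_0$ we have $\chi v\in\mathcal D$. Since $H(\chi v)+\chi\Delta v$ is of first order in $v$,
\[|(\chi u,\Delta v)|\le C(\|u\|+\|f\|)\|v\|_{H^1}.\]
So there is $w\in H^1_0$, with $\|w\|_{H^1}\le C(\|u\|+\|f\|)$, such that $(w,\Delta v)=(\chi u,\Delta v)$ for all these $v$. As $\Delta$ maps $H^2\cap H^1_0$ onto $L^2$, we get $\chi u=w$. The same holds for a cutoff equal to $1$ on the support of $\chi$. This bounds $\Delta(\chi u)$ in $L^2$, and the $H^2$ estimate for the Dirichlet Laplacian completes the proof.
\end{pf}

Applying (\ref{int}) at the scale $1/|\tau|$ bounds a solution pointwise by its weighted norm, with a factor $|\tau|^{n/2}$. We need to save almost one power of $|\tau|$. This is possible because the characteristic set of the conjugated Laplacian has codimension two.

\begin{lemma}\label{point}
Let $0<t\le1$ and $k=|\tau|\ge2$. If $Hu=0$ in $B(x,t)$, then
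\[|u(x)|\le Ct^{-2-n/2}\,(k^{n-2}\log k)^{1/2}\,e^{\tau\cdot x}\|u\|_\tau,\]
where the norm is taken over $B(x,t)$.
\end{lemma}
\begin{pf}
We may assume $x=0$, $\tau=ke_n$ and $\|u\|_\tau=1$. Let $\chi\in C_c^\infty(B(0,t))$ be a standard cutoff equal to $1$ on $B(0,t/2)$, and let $w=e^{-kx_n}\chi u$. By (\ref{cacc}), $\|\Delta(\chi u)\|_\tau\le Ckt^{-2}$. The symbol $|\xi|^2-k^2-2ik\xi_n$ of $-e^{-kx_n}\Delta e^{kx_n}$ has modulus at least $\frac k2(\big||\xi'|-k\big|+|\xi_n|)$, where $\xi=(\xi',\xi_n)$. Therefore
\[\|\mu\hat w\|\le Ct^{-2},\qquad \mu(\xi)=1+\big||\xi'|-k\big|+|\xi_n|.\]
Polar coordinates in $\xi'$ give $\int_{|\xi|\le2k}\mu^{-2}d\xi\le Ck^{n-2}\log k$, while $\mu\ge k$ for $|\xi|>2k$. Splitting $\hat w$ at $|\xi|=2k$, we obtain $w=w_1+w_2$ with
\[\|w_1\|_{L^\infty}\le Ct^{-2}(k^{n-2}\log k)^{1/2},\qquad\|w_2\|\le Ct^{-2}k^{-1}.\]
Now apply (\ref{int}) with $\rho=t/k$, noting that $|u|\le e|w|$ on $B(0,\rho)$.
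\end{pf}

Let $H_1,H_2$ be two operators of the type considered, and let $X,Y$ be bounded open sets. We call a bounded operator $K:L^2(Y)\to L^2(X)$ {\it mixed} if
\[H_2Kf=0\quad(f\in L^2(Y)),\qquad KH_1\phi=0\quad(\phi\in C_c^\infty(Y)).\]
On functions of $(x,y)$, we write $P$ for $H_2$ acting in $x$, and $Q$ for $H_1^t$ acting in $y$.

\begin{lemma}\label{kernel}
A mixed operator has a $C^1$ kernel $K(x,y)$, and $PK=QK=0$. If $0<t\le1$, $B(x,t)\subset X$, $B(y,t)\subset Y$ and $|\tau|\ge2$, then
\[|K(x,y)|\le Ct^{-n-4}\,|\tau|^{n-2}\log|\tau|\;e^{\tau\cdot(x-y)}\|K\|_\tau.\]
\end{lemma}
\begin{pf}
By Lemma \ref{point}, $Kf(x)=(f,g_x)$ for a function $g_x\in L^2(Y)$ with
\[\|g_x\|_{-\tau}\le Ct^{-2-n/2}(|\tau|^{n-2}\log|\tau|)^{1/2}e^{\tau\cdot x}\|K\|_\tau.\]
Since $KH_1\phi=0$, we have $H_1g_x=0$. Put $K(x,y)=\overline{g_x(y)}$ and apply Lemma \ref{point} to $g_x$ with $-\tau$. This gives the bound and $QK=0$. The interior $C^{1,1/2}$ estimate for $Kf$ shows that $x\mapsto g_x$ is $C^1$ with values in $L^2(Y)$. By (\ref{int}) it is then $C^1$ with values in $C^1_{\rm loc}(Y)$. Letting $f$ tend to a point mass in $H_2Kf=0$ gives $PK=0$.
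\end{pf}

\section*{PART II - The Mixed Green Kernel}
\section{Extending the Potentials to a Larger Domain}
From now on $W_l,q_l$ satisfy the hypotheses of Theorem \ref{main}, and $H_l=H_{W_l,q_l}$. Positive constants $C,c$ depend only on $\Omega$, $\epsilon_0$ and $M$. The components of $\Omega$ can be treated separately, so we assume that $\Omega$ is connected. Since $\mathcal E\le C$, we may assume that $\delta$ is small. We only use the inequality (\ref{delta}), so we may also assume $\delta>0$.

Extend $W_1$ to $\R^n$ with $W^{1,\infty}$ norm at most $CM$, and put $W_2=W_1$ and $q_1=q_2=0$ outside $\Omega$. Then $W:=W_1-W_2$ is Lipschitz and vanishes outside $\Omega$. The difference $V=H_1-H_2$ is the sum of $2W\cdot D$ and a bounded function which vanishes outside $\Omega$.

Let $u_l\in H^2(\Omega)$ solve $H_lu_l=0$ in $\Omega$. Green's formula gives $(Vu_1,u_2)=((\Lambda_1-\Lambda_2)u_1,u_2)_{\partial\Omega}$. The maps $\Lambda_l$ are symmetric, so (\ref{delta}) implies
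\begin{equation}\label{data}
|(Vu_1,u_2)|\le C\delta\|u_1\|_{H^2(\Omega)}\|u_2\|_{H^2(\Omega)}\quad\text{if $u_1$ or $u_2$ vanishes on }\Sigma.
\end{equation}
This is our only use of the DN maps. Also, (\ref{cacc}) with $\eta=e^{-\tau\cdot x}|W|$ gives
\begin{equation}\label{V}
\|Vu_1\|_\tau\le C|\tau|\,\|u_1\|_\tau,\qquad|\tau|\ge1.
\end{equation}

Choose a small smooth function $\beta\ge0$ on $\partial\Omega$ whose zero set is $\Sigma$. Let $U\supset\Omega$ be the smooth connected domain bounded by the points $x+\beta(x)\nu(x)$, $x\in\partial\Omega$. Then $\overline\Omega\cap\partial U=\Sigma$, and the two outer normals agree on $\Sigma$. Hence $\Sigma$ is contained in
\[\Gamma=\{x\in\partial U\mid e_n\cdot\nu(x)>\epsilon_0\}.\]
The cap $O=U\setminus\overline\Omega$ is not empty, because $\nu=-e_n$ at a lowest point of $\partial\Omega$. Put $U_t=\{x\in U\mid{\rm dist}(x,\partial U)>t\}$. Fix a ball $B(y_0,6\rho_0)\subset O$, with $\rho_0<1/6$ so small that $U\setminus U_{5\rho_0}$ is a collar of $\partial U$.

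For a sufficiently large integer $k_0\ge2$, let
\[\mathcal C=\{k\theta\mid k\ge k_0,\ |\theta|=1,\ |\theta+e_n|\le\epsilon_0\}.\]
We define operators $R_\tau$ for $H_1$ and $S_\tau$ for $H_2$ on $L^2(U)$ as follows. If $\tau\in\mathcal C$, then $\tau\cdot\nu\le0$ on $\Gamma$, and we apply Lemma \ref{green} to $(U,\Gamma)$. If $-\tau\in\mathcal C$, we apply it to a fixed ball containing $\overline U$, with no boundary condition, extending $f$ by zero and restricting the result to $U$. In both cases (\ref{R}) holds on $U$, and we may take $\chi=1$ on $\overline\Omega$ in the lemma. Therefore
\begin{equation}\label{RS}
\|R_\tau f\|_{H^2(\Omega)}+\|S_\tau f\|_{H^2(\Omega)}\le Ce^{C|\tau|}\|f\|,\qquad\text{and}\quad R_\tau f=S_\tau f=0\text{ on }\Sigma\ \text{ if }\tau\in\mathcal C.
\end{equation}
Put $\tau_0=-k_0e_n$, $R=R_{\tau_0}$ and $S=S_{\tau_0}$.

\section{Estimates for the Kernel in a Half Space}
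Choose a basis of $\R^n$ consisting of unit vectors within $\epsilon_0$ of $-e_n$, and let $\Theta$ consist of these vectors and their negatives. Let $N$ be the integer part of $c_0\log(1/\delta)$. We take $c_0>0$ so small that the errors of the form $e^{CN}\delta$ in this section are at most $e^{-N}$. For $\theta\in\Theta$ define
\begin{equation}\label{K}
K_\theta=T(R-R_{N\theta}),\qquad T=1+S^*V.
\end{equation}
Taking adjoints in $SH_2\phi=\phi$ gives $H_2S^*f=f$. So if $H_1u=0$ in $U$ and $u|_\Omega\in H^2(\Omega)$, then $H_2Tu=H_2u+Vu=0$. By (\ref{R}) and (\ref{RS}), every operator $T(R_\tau-R_{\tau'})$ is therefore mixed on $U\times U$. In particular $K_\theta$ is mixed.

Since $H_1=H_2$ in $O$, the operator $R$ is mixed from $L^2(Y)$ to $L^2(X)$ whenever $X$ and $Y$ are disjoint open subsets of $O$. Thus it has a kernel $R(x,y)$ for distinct $x,y\in O$.

\begin{proposition}\label{half}
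Let $\theta\in\Theta$ and suppose that $\ell:=\theta\cdot(y-x)>0$. Then
\begin{align}
|K_\theta(x,y)|&\le Ct^{-n-4}\,\ell^{2-n}\log N&&\text{if }x,y\in U_t,\ 0<t\le1,\label{size}\\
|K_\theta(x,y)-R(x,y)|&\le C\ell^{-n-4}e^{-N\ell/2}&&\text{if }x,y\in B(y_0,3\rho_0).\label{cap}
\end{align}
\end{proposition}
\begin{pf}
Write
\[K_\theta=T(R-R_{k_0\theta})+\sum_{k=k_0}^{N-1}T(R_{k\theta}-R_{(k+1)\theta}).\]
The first term has norm at most $C$. Fix $k$, and put $\tau=k\theta$ and $u=(R_{k\theta}-R_{(k+1)\theta})f$. The norms $\|\cdot\|_{k\theta}$ and $\|\cdot\|_{(k+1)\theta}$ are equivalent uniformly in $k$, so $\|u\|_\tau\le Ck^{-1}\|f\|_\tau$. We split
\[Tu=\big(u+S_{-\tau}^*Vu\big)+(S-S_{-\tau})^*Vu.\]
By (\ref{R}) and (\ref{V}), the first part has $\|\cdot\|_\tau$ norm at most $C\|u\|_\tau$. The inner product of the second part with $g\in L^2(U)$ is $(Vu,u_2)$, where $u_2=(S-S_{-\tau})g$ solves $H_2u_2=0$. If $\tau\in\mathcal C$, then $u$ vanishes on $\Sigma$. If $-\tau\in\mathcal C$, then $u_2$ vanishes on $\Sigma$. In either case (\ref{data}) and (\ref{RS}) bound the second part by $Ce^{CN}\delta\|f\|$ in $L^2$. Passing to the weighted norm costs another factor $e^{CN}$. Hence
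\[\|T(R_{k\theta}-R_{(k+1)\theta})\|_{k\theta}\le C/k.\]
Applying Lemma \ref{kernel} to each term, we get
\[|K_\theta(x,y)|\le Ct^{-n-4}\Big(1+\log N\sum_{k\ge1}k^{n-3}e^{-k\ell}\Big),\]
which gives (\ref{size}).

Next let $u=(R-R_{N\theta})f$ and let $g\in L^2(U)$ vanish outside $O$. Then $(K_\theta f-u,g)=(Vu,Sg)$. The function $Sg$ solves $H_2Sg=0$ in $\Omega$ and vanishes on $\Sigma$, so (\ref{data}) gives
\[\|(K_\theta-R+R_{N\theta})f\|_{L^2(O)}\le Ce^{-N}\|f\|.\]
The balls $X=B(x,\ell/4)$ and $Y=B(y,\ell/4)$ are disjoint and lie in $O$. We have $\theta\cdot(x'-y')\le-\ell/2$ on $X\times Y$, so by (\ref{R}) the norm of $R_{N\theta}$ from $L^2(Y)$ to $L^2(X)$ is at most $Ce^{-N\ell/2}$. As $\ell\le1$, the same bound holds for the mixed operator $K_\theta-R$. Lemma \ref{kernel} with $\tau=\tau_0$ now gives (\ref{cap}).
\end{pf}

\section{Comparison of Two Half Spaces}
Since $\Theta=-\Theta$ spans $\R^n$, there is $\alpha\in(0,1)$ such that the open cones
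\[E_\theta=\{z\mid\theta\cdot z<-\alpha|z|\},\qquad\theta\in\Theta,\]
cover $\R^n\setminus\{0\}$. By (\ref{cap}), two of our kernels nearly agree over the cap, where both cones contain $x-y$. We propagate this along the diagonal.

\begin{lemma}\label{overlap}
There is $m\ge1$, depending only on $\Omega$, $\epsilon_0$ and $M$, with the following property. Suppose that $x-y\in E_\theta\cap E_{\theta'}$, that $\rho=|x-y|$ satisfies $N^{-1/(2m)}\le\rho\le\rho_0/2$, and that $y\in U_{4\rho}$. Then $F=K_\theta-K_{\theta'}$ satisfies
\[|F(x,y)|+|\nabla F(x,y)|\le Ce^{-c\sqrt N}.\]
\end{lemma}
\begin{pf}
There is a path $y(s)$, $\rho\le s\le\rho_0$, with
\[y(\rho)=y,\qquad y(\rho_0)=y_0,\qquad|y'(s)|\le C,\qquad{\rm dist}(y(s),\partial U)\ge4s.\]
To obtain it, follow the inner normal from $y$ until the distance to $\partial U$ is at least $4\rho_0$, and continue to $y_0$ along a path of bounded length in $\overline{U_{4\rho_0}}$. Traverse this route at a large fixed speed and then rest at $y_0$.

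Let $\omega=(x-y)/\rho$, and let $\mathcal B(s)\subset\R^{2n}$ be the ball with center $(y(s)+s\omega,y(s))$ and radius $\alpha s/16$. Every $(x',y')\in4\mathcal B(s)$ lies in $U_s\times U_s$, and both $\theta\cdot(y'-x')$ and $\theta'\cdot(y'-x')$ are at least $\alpha s/2$. Since $s\ge N^{-1/2}$, (\ref{size}) gives $|F|\le A:=CN^{n+2}$ on $4\mathcal B(s)$. By (\ref{cap}), $|F|\le Ae^{-cN}$ on $\mathcal B(\rho_0)$.

The equation $(P+Q)F=0$ shows that $F\in H^2_{\rm loc}$ and $|\Delta F|\le C(|F|+|\nabla F|)$, so Proposition \ref{three} applies to $F/A$. Moreover $\mathcal B(s')\subset2\mathcal B(s)$ when $(1-c)s\le s'\le s$. Thus we pass from $\mathcal B(\rho_0)$ to $\mathcal B(\rho)$ in $J\le C\log(1/\rho)$ steps, and
\[\sup_{\mathcal B(\rho)}|F|\le C^{1/(1-\vartheta)}A\exp(-cN\vartheta^J).\]
Choose $m\ge1$ so that the bound on $J$ implies $\vartheta^J\ge\rho^m$. Then $N\vartheta^J\ge\sqrt N$. The gradient is estimated by (\ref{int}) in each variable, and powers of $N$ are absorbed by decreasing $c$.
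\end{pf}

\section*{PART III - Full and Partial Data Estimates}
\section{Construction of the Gauge}
Put
\[r=N^{-1/(2m)},\qquad t=r^\sigma,\]
where $\sigma\in(0,1)$ will be chosen at the end and depends only on $n$. Since $\delta$ is small, we have $4r\le t\le\rho_0/8$. We write $X\lesssim Y$, or $X=O(Y)$, if $|X|\le Ct^{-p}Y$ for some $p\ge 0$ that depends on $n$ but not on $\sigma$. Note that $\log N\lesssim1$, and that $r^{-j}e^{-c\sqrt N}\le C_jr$ for every $j$.

Let $\{\pi_\theta\}$ be a smooth partition of unity on $\R^n\setminus\{0\}$, homogeneous of degree zero and subordinate to the cones $E_\theta$. Fix a real radial function $\chi_0\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. With $z=x-y$, put $\chi(z)=\chi_0(z/r)$ and $\eta(z)=\chi_0(2z/t)$. Define
\[K(x,y)=(1-\chi(z))\sum_{\theta\in\Theta}\pi_\theta(z)K_\theta(x,y),\qquad x,y\in U_{4t},\quad|z|<t.\]

\begin{lemma}\label{glue}
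We have $|K|+|z||\nabla K|\lesssim|z|^{2-n}$ and
\begin{equation}\label{err}
|PK|+|QK|\lesssim r^{-n}I_{\{|z|\le2r\}}+r.
\end{equation}
\end{lemma}
\begin{pf}
For $z\in E_\theta$, use (\ref{size}) and then (\ref{int}) in each variable with radius $\alpha|z|/4$. This gives $|K_\theta|+|z||\nabla K_\theta|\lesssim|z|^{2-n}$, and the first bound follows. Since $PK_\theta=0$, we have $PK=\sum_\theta[P,(1-\chi)\pi_\theta]K_\theta$. This is $O(r^{-n})$ for $|z|\le2r$. For $|z|>2r$, choose $\theta'$ with $z\in E_{\theta'}$. As $\sum\pi_\theta=1$, we have $PK=\sum_\theta[P,\pi_\theta](K_\theta-K_{\theta'})$, which is $O(r)$ by Lemma \ref{overlap}. The same argument applies to $Q$.
\end{pf}

Thus $PK$ and $QK$ behave like multiples of the delta function on the diagonal. We denote their masses by
\[a(x)=\int\eta\,QK\,dy,\qquad b(y)=\int\eta\,PK\,dx,\qquad x,y\in U_{5t}.\]
The next proposition says that $a$ is nearly a gauge transformation. Put $U'=U_{7t}$ and $\kappa=1/(n+4)$, and let $H^{-1}(U')$ be the dual of $H^1_0(U')$.

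\begin{proposition}\label{gauge}
We have $\|a\|_{W^{1,\infty}(U')}\lesssim1$, and $|a-1|\lesssim r^{1/2}$ on $B(y_0,\rho_0)$. Moreover, the functions
\[g=Da-aW,\qquad h=D\cdot g+(W_1+W_2)\cdot g-a(q_1-q_2)\]
satisfy $\|g\|_{L^2(U')}+\|h\|_{H^{-1}(U')}\lesssim r^\kappa$.
\end{proposition}
\begin{pf}
{\it Regularity.} Integration by parts gives $a(x)=\int K\,Q^t\eta\,dy$. The function $Q^t\eta$ is smooth in $x$, and it is $O(1)$ together with its first two $x$-derivatives. So Lemma \ref{glue} gives
\[|a|+|H_2a|\lesssim\int_{|z|<t}\big(|K|+|\nabla K|+|PK|\big)dy\lesssim1.\]
In the same way $|b|+|H_1^tb|\lesssim1$. By (\ref{int}), $a$ and $b$ are $O(1)$ in $W^{1,\infty}(U_{6t})$ and in $H^2(U_{6t})$.

{\it The value in the cap.} Let $x\in B(y_0,\rho_0)$, and put $\eta_x(y)=\eta(x-y)$ and $\chi_x(y)=\chi(x-y)$. Since $Nr\ge\sqrt N$, (\ref{cap}) gives $K=(1-\chi)R+O(r)$. Using $RH_1\eta_x=\eta_x$, we obtain
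\[a(x)=R\big((1-\chi_x)H_1\eta_x\big)(x)+O(r)=1-u(x)+O(r),\qquad u=R(\chi_xH_1\eta_x).\]
Here $\|H_1u\|_{L^\infty}\lesssim1$ and $\|u\|\lesssim r^{n/2}$. So (\ref{int}) with $\rho=r^{1/2}$ gives $|u(x)|\lesssim r^{n/4}+r\lesssim r^{1/2}$.

{\it The intertwining relation.} Let $\phi\in C_c^\infty(U_{6t})$, let $\psi$ be a monomial of degree at most two, and put $\Phi=\eta(x-y)\phi(x)\psi(y)$. The operators $P^t$ and $Q^t$ act in different variables, so
\[\iint(PK)\,Q^t\Phi=\iint K\,P^tQ^t\Phi=\iint(QK)\,P^t\Phi.\]
Terms in which a derivative falls on $\eta$ are supported in $|z|\ge t/2\ge2r$, so by (\ref{err}) they contribute $O(r\|\phi\|_{C^2})$. What remains is
\[\iint\eta\,(PK)\,\phi(x)\,H_1\psi(y)=\iint\eta\,(QK)\,\psi(y)\,H_2^t\phi(x)+O(r\|\phi\|_{C^2}).\]
By (\ref{err}), the integral of $|z|\,|\eta|(|PK|+|QK|)$ in either variable is $O(r)$. We may therefore replace $\phi(x)$ by $\phi(y)$ on the left, and $\psi(y)$ by $\psi(x)$ on the right. This gives
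\begin{equation}\label{weak}
\int\big(H_2(a\psi)-bH_1\psi\big)\phi=O(r\|\phi\|_{C^2}).
\end{equation}
From $(D+W_2)(a\psi)=g\psi+a(D+W_1)\psi$ we compute $H_2(a\psi)=aH_1\psi+2g\cdot D\psi+h\psi$. Hence
\[H_2(a\psi)-bH_1\psi=f_2D^2\psi+f_1\cdot D\psi+f_0\psi,\]
where
\[f_2=a-b,\qquad f_1=2g+2f_2W_1,\qquad f_0=h+f_2\,(D\cdot W_1+W_1^2+q_1).\]
Taking $\psi=1$, then $\psi=x_1,\dots,x_n$, and then $\psi=x_1^2$ in (\ref{weak}), we find $\int f_j\phi=O(r\|\phi\|_{C^2})$ for $j=0,1,2$.

Let $\zeta\in C_c^\infty(U_{6t})$ be a standard cutoff equal to $1$ on $U'$. Since $H^{n+2}(\R^n)\subset C^2$, we have $\|\zeta f_j\|_{H^{-n-2}}\lesssim r$. The regularity of $a$ and $b$ gives $\|\zeta f_j\|_{H^j}\lesssim1$. By interpolation,
\[\|\zeta f_j\|_{H^{j-1}}\lesssim r^{1/(n+2+j)}\le r^\kappa,\qquad j=0,1,2.\]
The bounds for $g$ and $h$ now follow from the formulas for $f_1$ and $f_0$.
\end{pf}

\section{Estimates for the Magnetic Field and the Electric Potential}
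\subsection{Proof of Theorem \ref{main}}
We identify vector fields with $1$-forms, so that $da=i(g+aW)$. Since $W$ is real,
\[d|a|^2=2\re(i\bar ag).\]
The domains $U'$ are connected and uniformly bi-Lipschitz equivalent to $U$, so the Poincar\'e inequality holds on them with a uniform constant. Proposition \ref{gauge}, including the bound on $B(y_0,\rho_0)$, then gives
\begin{equation}\label{mod}
\|1-|a|^2\|_{L^2(U')}\lesssim r^\kappa.
\end{equation}
Next, $d(da)=0$ and the definition of $h$ give
\[a\,dW=-dg-ig\wedge W,\qquad a(q_1-q_2)=D\cdot g+(W_1+W_2)\cdot g-h.\]
Let $f$ be $q_1-q_2$ or a component of $dW$. Then $|f|\le C$, $f$ vanishes almost everywhere outside $\Omega$, and Proposition \ref{gauge} shows that $\|af\|_{H^{-1}(U')}\lesssim r^\kappa$.

Let $\zeta\in C_c^\infty(U')$ be a standard cutoff equal to $1$ on $U_{8t}$. For $\phi\in H^1(\R^n)$ of norm one,
\[\int f\phi=\int(af)(\bar a\zeta\phi)+\int(1-|a|^2)\zeta f\phi+\int(1-\zeta)f\phi.\]
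The first term is $O(r^\kappa)$ because $\|\bar a\zeta\phi\|_{H^1}\lesssim1$. The second is $O(r^\kappa)$ by (\ref{mod}). The third has modulus at most $Ct^{1/2}$, since $U\setminus U_{8t}$ has measure at most $Ct$. Thus, for some $p=p(n)$,
\[\mathcal E\le C\big(t^{-p}r^\kappa+t^{1/2}\big).\]
Choose $\sigma=\kappa/(p+1)$. Then $t^{-p}r^\kappa=t$, and $\mathcal E\le Ct^{1/2}=CN^{-\sigma/(4m)}$. Since $N$ is comparable to $\log(1/\delta)$, the theorem follows with $\epsilon=\sigma/(4m)$.\hfill$\square$

\subsection{Proof of Corollary \ref{cor}}
Clearly $\delta\le C\delta_1$. Since $\partial\Omega\setminus\Sigma\subset\partial\Omega_-$, we also have $\delta\le C\delta_2$. So Theorem \ref{main} gives $\mathcal E\le C|\log\delta_j|^{-\epsilon}$ when $\delta_j\le e^{-e}$, and in that range $|\log\delta_j|^{-\epsilon}\le C(\log|\log\delta_j|)^{-1}$. When $\delta_j>e^{-e}$, the corresponding estimate follows from $\mathcal E\le C$.

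Finally, suppose that $\|W_l\|_{W^{2,\infty}(\Omega)}\le M$ and that $W_1-W_2$ is normal on $\partial\Omega$. Fix a real $\varrho\in C^\infty(\overline\Omega)$ with $\varrho=0$ and $\nabla\varrho=\nu$ on $\partial\Omega$, and put $\mathcal P=\varrho\,\nabla\varrho\cdot(W_1-W_2)$. Then $\|\mathcal P\|_{W^{2,\infty}}\le CM$, and on $\partial\Omega$ we have $\mathcal P=0$ and $\nabla\mathcal P=W_1-W_2$. Replacing $W_2$ by $W_2+\nabla\mathcal P$ conjugates $H_2$ by $e^{i\mathcal P}$, so it does not change $\Lambda_2$, $dW_2$ or the Dirichlet spectrum. The new pair satisfies the hypotheses of Theorem \ref{main} with $CM$ in place of $M$.\hfill$\square$

\end{document}
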